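\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathbb A}
\newcommand{\kb}{\overline{k}}
\newcommand{\ml}{\operatorname{ML}}
\newcommand{\dk}{\operatorname{DK}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\td}{\operatorname{tr.deg}}

\title{A short proof of the triviality criterion for the threefolds $a(x)y=F(x,z,t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be any field and let $G=a(X)Y-F(X,Z,T)$, where $a$ has only multiple roots. Ghosh, Gupta and Pal proved that $k[X,Y,Z,T]/(G)$ is a polynomial ring exactly when $F(\lambda,Z,T)$ is a coordinate for each root $\lambda$ of $a$, and that $G$ is then a coordinate. We give a short proof of their theorem, with all thirteen of its equivalent conditions. The main step is a comparison of degrees for one homogeneous local slice, and a count of points over a finite field takes the place of $K$-theory. We also recover their theorem for arbitrary $a$ in characteristic zero.
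\end{abstract}

\section{Introduction}

In what follows $k$ is a field of any characteristic, with algebraic closure $\kb$. Rings are commutative, $R^*$ is the unit group of $R$, and $B=R^{[n]}$ means that $B$ is a polynomial ring in $n$ variables over $R$. An element $g$ of $B=k^{[n]}$ is a \emph{coordinate} if $B=k[g]^{[n-1]}$.

Fix $a\in k[X]\setminus k$ and $F\in k[X,Z,T]$, and put
\begin{equation}\label{A}
G:=a(X)Y-F(X,Z,T),\qquad A:=k[X,Y,Z,T]/(G).
\end{equation}
We always assume that $A$ is a domain, and we write $x,y,z,t$ for the images of the variables.

\medskip\noindent
{\bf Question.} When is $A=k^{[3]}$? If it is, must $G$ be a coordinate?

\medskip
The second part is a case of the Epimorphism Problem. Its analogue in three variables was settled by Sathaye \cite{Sa} and Russell \cite{Ru}. For unrestricted complex polynomials in four variables a counterexample was recently announced \cite{OAI}. The family \eqref{A} contains the Russell cubic \cite{ML,Cr} and the threefolds with which Gupta disproved cancellation in positive characteristic \cite{G1}.

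In characteristic zero the Question was answered in \cite{KVZ,Ma,EEO}. In arbitrary characteristic, Gupta \cite{G2} treated $a=X^d$ with $d\geqslant2$. Ghosh, Gupta and Pal, building on \cite{GGP2}, then proved the following two theorems in \cite{GGP1}.

\medskip\noindent
{\bf Theorem A.} If every root of $a$ in $\kb$ is multiple, then these conditions are equivalent:
\begin{enumerate}[\rm(i)]
\item $k[X,Y,Z,T]=k[X,G]^{[2]}$.
\item $k[X,Y,Z,T]=k[G]^{[3]}$.
\item $A=k[x]^{[2]}$.
\item $A=k^{[3]}$.
\item $F(\lambda,Z,T)$ is a coordinate of $k(\lambda)[Z,T]$ for each root $\lambda$ of $a$.
\end{enumerate}

\noindent
{\bf Theorem B.} In characteristic zero, (i)--(v) are equivalent for every $a$.

\medskip
Their main theorem \cite[Theorem 4.6]{GGP1} adds to Theorem A eight conditions involving the Makar-Limanov and Derksen invariants. Our purpose is to give a simpler proof of this full statement (Theorem \ref{main}). Apart from textbook algebra, we quote only the basic properties of exponential maps and the Jung--van der Kulk theorem. There are three steps.

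\begin{enumerate}[\rm(1)]
\item If either invariant is trivial, then $F(\lambda,Z,T)$ has degree at most one in a suitable coordinate (Theorem \ref{linear}). This is the difficult step, and \cite{GGP1} imports it from \cite{GGP2}. We pass once to a graded ring $x^dw=f(z,t)$ and observe that a local slice can be chosen to be $x$ or an element of degree zero. The conclusion is then read off in degree zero. No second grading and no specialisation is needed, and $k$ may be finite.

\item If $A$ is stably polynomial, these polynomials are coordinates (Proposition \ref{count}). One count over a finite field replaces the localisation sequences of higher $K$-theory used in \cite{GGP1}.

\item If they are coordinates, so is $G$ (Proposition \ref{coord}). An explicit substitution replaces the theorems of Quillen--Suslin, Bass--Connell--Wright and Bhatwadekar--Dutta, and the descent theorem for $\A^2$-fibrations, used in \cite{GGP1}.
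\end{enumerate}

Several ingredients are not new. The $x$-adic filtration, and the argument that makes $x$ invariant, go back to Makar-Limanov and Derksen; we follow Crachiola's account \cite{Cr}. Homogenisation of exponential maps is due to Derksen, Hadas and Makar-Limanov \cite{DHM}. For $a=X^d$, the statement of step (1) and the plan of proving it on the graded ring are Gupta's \cite{G2}. Lemma \ref{plane} is a known fact about the plane (see \cite{RS,CML}), and Lemmas \ref{ufd} and \ref{curve} have counterparts in \cite{GGP1}; all three are proved here. The count in step (2) is an arithmetic form of the Euler characteristic computations familiar over $\mathbb C$ (cf.\ \cite{KVZ}). Step (3) combines the lifting of tame automorphisms (cf.\ \cite{KVZ,EEO}) with a classical construction of coordinates (cf.\ \cite{Ru}). Our contribution is the slice argument of Proposition \ref{slice}, and the observation that with it these elementary devices give the whole theorem.

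Section \ref{pre} collects the preliminaries. Section \ref{prop} carries out step (1). Section \ref{mainsec} contains steps (2) and (3), the proofs of Theorems A and B, and two examples.

\section{Preliminaries}\label{pre}

\noindent{\bf Definition.} An \emph{exponential map} on a $k$-algebra $B$ is a $k$-algebra homomorphism $\phi:B\to B[U]$, written $\phi(b)=\sum_i\phi_i(b)U^i$, such that
\[
\phi_0=\mathrm{id},\qquad \phi_i\phi_j=\binom{i+j}{i}\phi_{i+j}.
\]
Its ring of invariants is $B^\phi=\{b:\phi(b)=b\}$, and $\phi$ is \emph{non-trivial} if $B^\phi\neq B$. The \emph{Makar-Limanov invariant} $\ml(B)$ is the intersection of all the rings $B^\phi$. The \emph{Derksen invariant} $\dk(B)$ is the $k$-algebra generated by the rings $B^\phi$ with $\phi$ non-trivial.

\medskip
Translations of the variables show that $\ml(B)=k$ and $\dk(B)=B$ for $B=k^{[3]}$. We put $\deg_\phi b=\deg_U\phi(b)$, and call an element of least positive $\phi$-degree a \emph{local slice}. A subring of a domain is \emph{factorially closed} if it contains all factors of its non-zero elements. The following facts are standard \cite[Lemmas 2.1 and 2.2]{Cr}.

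\begin{lem}\label{exp}
Let $\phi$ be a non-trivial exponential map on an affine $k$-domain $B$.
\begin{enumerate}[\rm(i)]
\item $\deg_\phi(bb')=\deg_\phi b+\deg_\phi b'$, and $B^\phi$ is factorially closed and algebraically closed in $B$.
\item If $s$ is a local slice and $c$ is the leading coefficient of $\phi(s)$, then $c\in B^\phi$ and $B\subseteq B^\phi[c^{-1}][s]$.
\item $\td_kB^\phi=\td_kB-1$.
\end{enumerate}
\end{lem}

An automorphism of $R[Z,T]$ is \emph{elementary} if it has the form $(Z+g(T),T)$ or $(Z,T+g(Z))$, where $g$ has coefficients in $R$. We next recall the theorem of Jung \cite{J} and van der Kulk \cite{vdK}.

\begin{thm}\label{jvdk}
For any field $L$, the $L$-automorphism group of $L[Z,T]$ is generated by the elementary automorphisms and the maps $(Z,cT)$, $c\in L^*$.
\end{thm}

The maps $(Z,cT)$ fix $Z$ and normalise the group generated by the elementary automorphisms. So every coordinate of $L[Z,T]$ is carried to $Z$ by a product of elementary automorphisms.

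\begin{lem}\label{plane}
Let $N$ be a factorially closed $k$-subalgebra of $P=k^{[2]}$, with field of fractions $K$. Suppose that $P\subseteq K[s]$ for some $s\in P$ transcendental over $K$. Then there are $Z_1,T_1$ with $N=k[Z_1]$, $P=k[Z_1,T_1]$ and $\deg_sT_1=1$.
\end{lem}

\begin{proof}
Let $M_i=\{b\in P:\deg_sb\leqslant i\}$. Then $M_0=K\cap P=N$, and $\td_kK=1$. Choose $Z_1\in M_0\setminus k$ and $T_1\in M_1\setminus M_0$ of least total degree in $P$.

We may assume $k=\kb$. Indeed, $K\otimes_k\kb$ is a localisation of the domain $N\otimes_k\kb$ and is integral over $K$, so it is a field. The spaces $M_i$, and their subspaces of bounded total degree, commute with extension of scalars. Hence the hypotheses and the minimality of $Z_1,T_1$ persist over $\kb$, and the conclusion can be checked there.

For $c\in k$, the factors of $Z_1-c$ lie in $N$, so $Z_1-c$ is irreducible by minimality. A non-zero $b\in N$ is algebraic over $k[Z_1]$, so it divides a non-zero polynomial in $Z_1$. Unique factorisation gives $b\in k[Z_1]$. Thus $N=k[Z_1]$ and $P\subseteq k(Z_1)[T_1]$.

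If $T_1$ were congruent to some $\gamma\in k$ modulo $Z_1-c$, then $(T_1-\gamma)/(Z_1-c)$ would contradict the minimality of $T_1$. So $T_1$ is transcendental over $k$ in the domain $P/(Z_1-c)$. Consequently, if $b\in P$ and $(Z_1-c)b=H(Z_1,T_1)$ for a polynomial $H$, then $H(c,\cdot)=0$ and $b\in k[Z_1,T_1]$. Every $b\in P$ is carried into $k[Z_1,T_1]$ by a product of factors $Z_1-c$, and we remove these one at a time.
\end{proof}

\section{Properties of the ring $A$}\label{prop}

For a root $\lambda\in\kb$ of $a$, with minimal polynomial $p$ over $k$, put
\[
f_\lambda=F(\lambda,Z,T),\qquad C_\lambda=k(\lambda)[Z,T]/(f_\lambda).
\]
Then
\begin{equation}\label{fibre}
A/p(x)A=C_\lambda[Y].
\end{equation}
The polynomial $G$ is irreducible exactly when no $f_\lambda$ is zero. Hence $A$ remains a domain under algebraic extension of $k$. Moreover $k[x,z,t]=k^{[3]}$ and $A\subseteq k(x)[z,t]$. We call $A$ \emph{stably polynomial} if $A^{[l]}=k^{[l+3]}$ for some $l\geqslant0$.

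\begin{lem}\label{ufd}
Let $\lambda$ be a root of $a$.
\begin{enumerate}[\rm(i)]
\item If $A$ is a UFD, then $C_\lambda$ is zero or a domain.
\item If $A$ is stably polynomial, then $f_\lambda$ is irreducible in $\kb[Z,T]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $C_\lambda\neq0$, and let $\pi$ be a prime factor of the non-unit $p(x)$ in $A$. It is a unit of $k(x)[z,t]$, so $\pi=g/h$ with $g,h\in k[x]$ coprime. Since $1\in(g,h)A=hA$, the element $h$ is a unit of $A$. Also $g\in\pi A\cap k[x]=p(x)k[x]$. So $p(x)$ divides $\pi$ and is therefore prime. Now use \eqref{fibre}.

(ii) The ring $A\otimes_k\kb$ is a UFD whose units are constant, because this holds for a polynomial ring over it. So $x-\lambda$ is not a unit, and (i) applies over $\kb$.
\end{proof}

\noindent{\bf Definition.} For a field $L$, we call $f\in L[Z,T]$ \emph{linear in a coordinate} if $f=a_0(Z_1)+a_1(Z_1)T_1$, where $L[Z,T]=L[Z_1,T_1]$ and $a_0,a_1\in L^{[1]}$.

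\begin{lem}\label{curve}
Let $f=a_0(Z_1)+a_1(Z_1)T_1$ be irreducible in $L[Z_1,T_1]$, and let $C=L[Z_1,T_1]/(f)$. If $a_1\neq0$, then $C=L[Z_1,a_1^{-1}]$. In any case, if $C^*=L^*$, then $f$ is a coordinate.
\end{lem}

\begin{proof}
If $a_1\ne0$, then $a_0$ and $a_1$ are coprime, so $a_1$ is a unit in $C$ and we can eliminate $T_1$. Then $C^*=L^*$ forces $a_1\in L^*$. If $a_1=0$, then $C$ contains the field $L[Z_1]/(a_0)$, and $C^*=L^*$ forces $\deg a_0=1$.
\end{proof}

From here through Proposition \ref{slice} we assume that
\begin{equation}\label{zero}
a=X^d\alpha(X),\qquad d\geqslant2,\qquad \alpha(0)=1.
\end{equation}
Put $P=k[z,t]$ and $f=F(0,z,t)\neq0$, and regard $A$ as a subring of the Laurent series ring $P((x))$. For $b\neq0$, let $v(b)$ be the order of $b$ in $x$ and $\ini(b)\in Px^{v(b)}$ its lowest term; put $v(0)=\infty$. Define
\[
w=\ini(y)=fx^{-d},\qquad D=P[x,w]\subseteq P[x,x^{-1}].
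\]
We grade $D$ by the exponent of $x$. Thus $D_0=P$, the elements $x$ and $w$ have degrees $1$ and $-d$, and $x^dw=f$.

\begin{lem}\label{normal}
Let $0\neq b\in A$.
\begin{enumerate}[\rm(i)]
\item For some $m\geqslant0$, the element $\alpha(x)^mb$ is a sum of terms $gx^iy^j$, with $g\in P$ and $i,j\geqslant0$, each of order at least $v(b)$.
\item $\ini(b)=gx^iw^j$ for some $g\in P$ and $i,j\geqslant0$.
\item If $v(b)>0$, then $b\in xA$.
\end{enumerate}
\end{lem}

\begin{proof}
Among all expressions $\alpha(x)^mb=b_0+b_1y+\dots+b_jy^j$ with $m\geqslant0$ and $b_i\in P[x]$, take one with $j$ least. If $j\geqslant1$, then $x^d\nmid b_j$ in $P[x]$: otherwise we could multiply by $\alpha(x)$ and use $\alpha(x)x^dy=F$ to lower $j$. In that case
\[
v(b_jy^j)<d-dj\leqslant v(b_iy^i)\qquad(i<j).
\]
So, whatever $j$ is, $\ini(b)=\ini(b_j)w^j$ and no summand has order below $v(b)$. Expanding the $b_i$ in powers of $x$ gives (i) and (ii). If $v(b)>0$, then $j=0$ and $\alpha(x)^mb\in xP[x]$. Since $\alpha(x)\equiv1$ modulo $x$, this gives (iii).
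\end{proof}

By (ii), $D$ is the graded ring associated with the filtration of $A$ by $v$, and each of its homogeneous elements has the form $gx^iw^j$. An exponential map $\psi$ on $D$ is \emph{homogeneous} if there is $\rho\in\mathbb Q$ such that each $\psi_i$ shifts degrees by $i\rho$; in particular $\psi_i=0$ when $i\rho\notin\mathbb Z$. The next lemma is the homogenisation of \cite{DHM} in our setting.

\begin{lem}\label{hom}
For each non-trivial exponential map $\phi$ on $A$, there is a non-trivial homogeneous exponential map $\psi$ on $D$ such that $\ini(b)\in D^\psi$ for all non-zero $b\in A^\phi$.
\end{lem}

\begin{proof}
Let $\rho$ be the least of the finitely many numbers
\[
\frac{v(\phi_i(b))-v(b)}{i},\qquad b\in\{x,y,z,t\},\quad i\geqslant1,\quad \phi_i(b)\neq0.
\]
Extend $v$ to a valuation on $A[U]$ by $v(\sum b_iU^i)=\min_i(v(b_i)-i\rho)$. Then $v(\phi(b))=v(b)$ for the four generators. It follows that $v(\phi(g))\geqslant0$ for $g\in P$, and that $v(\phi(\alpha(x)))=0$. Applying $\phi$ to the expression in Lemma \ref{normal}(i), we get $v(\phi(b))\geqslant v(b)$ for every $b\in A$. That is,
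\[
v(\phi_i(b))\geqslant v(b)+i\rho .
\]
So $\phi_i$ induces a $k$-linear map $\psi_i$ of degree $i\rho$ on $D$. It sends $\ini(b)$ to $\ini(\phi_i(b))$ if equality holds, and to $0$ otherwise. The identities
\[
\phi_0=\mathrm{id},\qquad \phi_n(bb')=\sum_{i+j=n}\phi_i(b)\phi_j(b'),\qquad \phi_i\phi_j=\binom{i+j}{i}\phi_{i+j}
\]
pass to the induced maps, and each element of $D$ is killed by almost all $\psi_i$. Hence $\psi=\sum\psi_iU^i$ is an exponential map. It is non-trivial because the minimum $\rho$ is attained, and it fixes $\ini(b)$ whenever $\phi$ fixes $b$.
\end{proof}

We now come to the key step.

\begin{prop}\label{slice}
If a non-trivial homogeneous exponential map $\psi$ on $D$ fixes $w$, then $f$ is linear in a coordinate of $P$.
\end{prop}

\begin{proof}
Let $N=D^\psi\cap P$, a factorially closed subring of $P$, and let $K$ be its field of fractions. We work in the graded ring $k(z,t)[x,x^{-1}]$.

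Since $\psi$ is homogeneous, the $\psi$-degree of an element is the largest $\psi$-degree of its homogeneous components. So $D^\psi$ is graded, and there is a homogeneous local slice $gx^iw^j$. As $\deg_\psi$ is additive on products and $w$ is invariant, either $g$ or $x$ is itself a local slice. We may therefore choose a local slice $s$ with
\[
s\in P\qquad\text{or}\qquad s=x.
\]
The leading coefficient of $\psi(s)$ is a homogeneous invariant. Also, all factors of a non-zero homogeneous invariant are invariant.

\smallskip\noindent
\emph{Case 1: $x\in D^\psi$.} Here $s\in P$, $f=x^dw\in N$ and $D^\psi=N[x,w]$. Non-zero homogeneous invariants are units of $K[x,x^{-1}]$, so Lemma \ref{exp}(ii) gives $D\subseteq K[x,x^{-1}][s]$. In degree zero this reads $P\subseteq K[s]$.

\smallskip\noindent
\emph{Case 2: $x\notin D^\psi$.} Here $f\notin N$ and $D^\psi=N[w]$, so Lemma \ref{exp}(ii) gives
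\[
D\subseteq K[w,w^{-1}][s].
\]
If $s\in P$, all degrees occurring on the right are multiples of $d$. This is impossible, since $x$ has degree $1$ and $d\geqslant2$. So $s=x$, and in degree zero we get $P\subseteq K[x^dw]=K[f]$.

\smallskip
In both cases $P\subseteq K[s']$ for some $s'\in P\setminus N$ with $\deg_{s'}f\leqslant1$. By Lemma \ref{exp}(i), $s'$ is transcendental over $K$. Lemma \ref{plane} now gives $P=k[Z_1,T_1]$ with $K=k(Z_1)$ and $\deg_{s'}T_1=1$. Hence $\deg_{T_1}f\leqslant1$.
\end{proof}

We return to an arbitrary $a$.

\begin{thm}\label{linear}
If $\ml(A)=k$ or $\dk(A)=A$, then $f_\lambda$ is linear in a coordinate of $k(\lambda)[Z,T]$ for each multiple root $\lambda$ of $a$.
\end{thm}

\begin{proof}
We use only that $x\notin\ml(A)$ or $y\in\dk(A)$. This persists over $k(\lambda)$, because exponential maps extend under extension of scalars. So we may replace $k$ by $k(\lambda)$, translate $X$ and rescale $G$ to arrange $\lambda=0$ and \eqref{zero}.

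Suppose that $f$ is not linear in a coordinate. Let $\phi$ be any non-trivial exponential map on $A$, and let $\psi$ be as in Lemma \ref{hom}. By Proposition \ref{slice}, $w\notin D^\psi$.

If $b\in A^\phi$ had $v(b)<0$, then $w$ would divide the invariant $\ini(b)$, by Lemma \ref{normal}(ii), and so would be invariant. Hence $v\geqslant0$ on $A^\phi$. As $\phi$ is arbitrary and $v(y)<0$, we get $y\notin\dk(A)$.

Suppose that all non-zero elements of $A^\phi$ have order $0$. Then taking constant terms embeds $A^\phi$ in $P\cap D^\psi$. Since $\td_kA^\phi=2$ and $D^\psi$ is algebraically closed in $D$, it follows that $P\subseteq D^\psi$. But then $f=x^dw$ is invariant, and so is $w$, a contradiction. Thus some non-zero element of $A^\phi$ has positive order. It is divisible by $x$, by Lemma \ref{normal}(iii), so $x\in A^\phi$. As $\phi$ is arbitrary, $x\in\ml(A)$.

We have shown both $y\notin\dk(A)$ and $x\in\ml(A)$, contrary to the hypothesis.
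\end{proof}

\section{Main Theorems}\label{mainsec}

The first two results place no restriction on the multiplicities of the roots of $a$.

\begin{prop}\label{count}
Suppose that $A$ is stably polynomial and that each $f_\lambda$ is linear in a coordinate of $k(\lambda)[Z,T]$. Then each $f_\lambda$ is a coordinate of $k(\lambda)[Z,T]$.
\end{prop}

\begin{proof}
Write $f_\lambda=a_0(Z_1)+a_1(Z_1)T_1$. This polynomial is irreducible over $\kb$, by Lemma \ref{ufd}(ii). If $a_1=0$, then $\deg a_0=1$, and we put $e_\lambda=0$. Otherwise let $e_\lambda$ be the number of distinct roots of $a_1$ in $\kb$. In either case the curve $f_\lambda=0$ over $\kb$ is an affine line with $e_\lambda$ points removed (Lemma \ref{curve}), and $f_\lambda$ is a coordinate if $e_\lambda=0$.

Let $n$ be the number of distinct roots of $a$. Choose a finitely generated subring $R\subseteq\kb$ such that:
\begin{itemize}
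\item $G$, the isomorphism $A^{[l]}\cong k^{[l+3]}$, the isomorphisms of the $n$ curves with punctured lines, and the inverses of these isomorphisms are defined over $R$;
\item $R$ contains the roots of $a$ and the removed points, and their non-zero differences and the leading coefficient of $a$ are units of $R$.
\end{itemize}
The quotient of $R$ by a maximal ideal is a finite field $\mathbb F_q$. Over it, $a$ has exactly $n$ distinct roots, all rational, and the curve $f_\lambda=0$ has $q-e_\lambda$ points. The hypersurface $G=0$ has $q^3$ points, since its product with $\A^l$ has $q^{l+3}$. Sorting these points by their $X$-coordinate gives
\begin{equation}\label{points}
q^3=(q-n)q^2+\sum_\lambda q(q-e_\lambda)=q^3-q\sum_\lambda e_\lambda .
\end{equation}
So every $e_\lambda$ is zero.
\end{proof}

\begin{prop}\label{coord}
If each $f_\lambda$ is a coordinate of $k(\lambda)[Z,T]$, then $k[X,Y,Z,T]=k[X,G]^{[2]}$.
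\end{prop}

\begin{proof}
Let $p_1,\dots,p_m$ be the distinct monic prime factors of $a$, and let $\pi$ be their product. By Theorem \ref{jvdk}, the image of $F$ in $(k[X]/(p_i))[Z,T]$ is carried to $Z$ by a product of elementary automorphisms. By the Chinese Remainder Theorem, each factor lifts to an elementary automorphism of $k[X][Z,T]$ which is the identity modulo $p_j$ for all $j\neq i$. Applying these lifts for $i=1,\dots,m$ in turn, we may assume that $F\equiv Z\pmod\pi$.

Put $S=k[X,T]$ and $S'=S/aS$, and regard $F=F(Z)$ as an element of $S[Z]$. We have $S'[Z]=S'[F]+\pi S'[Z]$, and $\pi$ is nilpotent in $S'$, so $S'[Z]=S'[F]$. Thus $Z\mapsto F$ is a surjective endomorphism of the Noetherian ring $S'[Z]$, and hence an automorphism. So there is $Q\in S[Z]$ with
\[
Q(F(Z))\equiv Z\equiv F(Q(Z))\pmod a .
\]
Set
\[
W=-G=F(Z)-aY,\qquad V=\frac{Z-Q(W)}{a}.
\]
The first congruence shows that $V\in S[Y,Z]$. Clearly $Z=Q(W)+aV\in S[V,W]$. The second congruence gives
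\[
aY=F(Q(W)+aV)-W\in aS[V,W],
\]
so $Y\in S[V,W]$ as well. Hence the four elements $X,G,T,V$ generate $k[X,Y,Z,T]$.
\end{proof}

To state the full form of Theorem A, we name four properties of $A$.
\begin{enumerate}
\item[(L)] $C_\lambda=k(\lambda)^{[1]}$ for each root $\lambda$ of $a$.
\item[(S)] $A$ is stably polynomial.
\item[(F)] $A$ is an $\A^2$-fibration over $k[x]$: it is flat, and its fibre at each prime of $k[x]$ is a polynomial ring in two variables over the residue field.
\item[(U)] $A$ is a UFD, and $(A/p(x)A)^*=(k[x]/(p(x)))^*$ for each prime factor $p$ of $a$.
\end{enumerate}
As in \cite{GGP1}, the equality in (U) regards the field $k[x]/(p(x))$ as a subring of $A/p(x)A$. In particular, the latter ring is non-zero.

\begin{thm}\label{main}
Let $k$ be any field, and let $A$ and $G$ be as in \eqref{A}. If every root of $a$ in $\kb$ is multiple, then conditions {\rm(i)--(v)} of Theorem {\rm A} and the following eight conditions are all equivalent:
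\begin{center}\rm
\begin{tabular}{rl@{\qquad}rl}
(vi) & (L) and $\ml(A)=k$; & (x) & (L) and $\dk(A)=A$;\\
(vii) & (S) and $\ml(A)=k$; & (xi) & (S) and $\dk(A)=A$;\\
(viii) & (F) and $\ml(A)=k$; & (xii) & (F) and $\dk(A)=A$;\\
(ix) & (U) and $\ml(A)=k$; & (xiii) & (U) and $\dk(A)=A$.
\end{tabular}
\end{center}
\end{thm}

\begin{proof}
Proposition \ref{coord} gives (v)$\Rightarrow$(i). The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iv), (i)$\Rightarrow$(iii)$\Rightarrow$(iv) and (iv)$\Rightarrow$(vii) are immediate. Condition (v) contains (L). Through (iii) it also gives (S), (F), (U), $\ml(A)=k$ and $\dk(A)=A$. So (v) implies every other condition, and it remains to deduce (v) from each of (vi)--(xiii).

Under any of these, Theorem \ref{linear} shows that each $f_\lambda$ is linear in a coordinate. If (S) holds, Proposition \ref{count} gives (v). If (L), (F) or (U) holds, then each $C_\lambda$ is a domain with $C_\lambda^*=k(\lambda)^*$. This is clear for (L), follows from \eqref{fibre} for (F), and follows from \eqref{fibre} and Lemma \ref{ufd}(i) for (U). Lemma \ref{curve} then gives (v).
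\end{proof}

We turn to the full form of Theorem B \cite[Theorem 4.8]{GGP1}. It needs the Abhyankar--Moh--Suzuki theorem \cite{AM,Su}: \emph{if $L$ is a field of characteristic zero and $L[Z,T]/(f)=L^{[1]}$, then $f$ is a coordinate.} Since simple roots may give curves of positive genus, we carry out the count \eqref{points} with Euler characteristics. This is our only use of topology, and Theorem \ref{main} does not depend on it.

\begin{thm}\label{zerochar}
Let $k$ have characteristic zero and let $a$ be arbitrary. Then {\rm(i)--(v)}, {\rm(vii)}, {\rm(xi)} and {\rm(F)} are equivalent.
\end{thm}

\begin{proof}
The first paragraph of the preceding proof does not use the multiplicities of the roots, and (L) implies (v) by the Abhyankar--Moh--Suzuki theorem. So it suffices to deduce (L) from each of (F), (vii) and (xi). Under (F) we have $C_\lambda[Y]=k(\lambda)^{[2]}$, and Lemma \ref{plane}, with $N=C_\lambda$ and $s=Y$, gives (L).

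Assume (vii) or (xi). Each curve $\Gamma_\lambda=\{f_\lambda=0\}$ over $\kb$ is irreducible, by Lemma \ref{ufd}(ii). It is also smooth. For a multiple root this follows from Theorem \ref{linear} and Lemma \ref{curve}. For a simple root, a singular point $(z_0,t_0)$ of $\Gamma_\lambda$ would give the singular point
\[
\bigl(\lambda,\ F_X(\lambda,z_0,t_0)/a'(\lambda),\ z_0,\ t_0\bigr)
\]
of the hypersurface $G=0$, which is smooth by (S).

Let $g_\lambda$ be the genus of $\Gamma_\lambda$ and $r_\lambda\geqslant1$ its number of places at infinity. These numbers do not change under extension of an algebraically closed ground field. All our data are defined over the algebraic closure of a finitely generated field, which embeds in $\mathbb C$, so we may compute over $\mathbb C$. The compactly supported Euler characteristic is additive and multiplicative, and equals $1$ on affine spaces. If $a$ has $n$ distinct roots, the decomposition used in \eqref{points} gives
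\[
1=(1-n)+\sum_\lambda(2-2g_\lambda-r_\lambda).
\]
Each of the $n$ summands is at most $1$, so $g_\lambda=0$ and $r_\lambda=1$ for all $\lambda$. The single place at infinity is Galois invariant, and hence rational over $k(\lambda)$. A smooth projective curve of genus zero with a rational point is a projective line, so $C_\lambda=k(\lambda)^{[1]}$.
\end{proof}

We close with two examples which show the limits of Theorem \ref{linear}.

\begin{ex}
Let $G=XY-f(Z,T)$ with any $f\neq0$. There is an exponential map fixing $y$ and $t$, given by
\[
z\mapsto z+yU,\qquad x\mapsto x+\frac{f(z+yU,t)-f(z,t)}{y}.
\]
Exchanging the roles of $x$ and $y$, or of $z$ and $t$, shows that $\dk(A)=A$. So Theorem \ref{linear} fails for simple roots. The only step of its proof that needs $d\geqslant2$ is the comparison of degrees in Case 2 of Proposition \ref{slice}.
\end{ex}

\begin{ex}
Let $G=X^2Y-(ZT-1)$. The assignment
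\[
x\mapsto x+zU,\qquad t\mapsto t+y(2xU+zU^2)
\]
defines an exponential map fixing $y$ and $z$. The assignment $z\mapsto z+x^2U$, $y\mapsto y+tU$ defines one fixing $x$ and $t$. Hence $\dk(A)=A$, although $ZT-1$ is not a coordinate. So the conclusion of Theorem \ref{linear} cannot be strengthened to (v). Here $e_0=1$, and the hypersurface has $q^3-q$ points over $\mathbb F_q$.
\end{ex}

\end{document}
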